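# Momentum filters of optimal length for cold-atom beams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a row of weak, repulsive, equally spaced Gaussian beams of any fixed width can approximate any continuous transmission profile on a momentum band. The beam amplitudes follow from a linear program, a spectral factorization, a random phase and a linear integral equation. For profiles with $s$ bounded derivatives, a filter of length $L$ has an error of order $L^{-s}$. No bounded potential has a better worst-case order, and no weak potential has a better constant. The number of beams is optimal up to logarithms. We also show that repulsive beams with a minimum amplitude cannot approach a flat, fully transparent pass band, however many are used.

*Introduction. –* This article gives a procedure that converts a prescribed momentum profile into a set of laser amplitudes, with a guaranteed error. The setting is that of Smith and Volosniev [1]. Non-interacting atoms leave a reservoir through a link potential $V$ and obey ($\hbar=2m=1$)
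$$-\psi''+V\psi=k^2\psi ,\qquad V(x)=\sum_{j=1}^N \frac{A_j}{\sqrt{2\pi\sigma_j^2}}\,e^{-(x-\mu_j)^2/2\sigma_j^2}. \tag{1}$$
The task is to make the transmission coefficient $T(k)$ match a target $T_0(k)$.

Reference [1] searches the $3N$ parameters by differential evolution and obtains a two-beam band-pass filter. It also asserts that arbitrary profiles can be approximated. It does not prove this, estimate the resources needed, or guarantee that the search succeeds. We determine when the assertion holds and at what cost, and we remove the non-convex search.

Other work has analyzed laser Fabry–Perot filters [2] and optimized many-barrier filters by differential evolution [3]. Inverse scattering gives a potential with a prescribed reflectance [4], but one whose sign, height and resolution are not controlled in advance. An exact synthesis is known for waveguide networks with non-local bonds [5], and sum rules bound the thickness of dielectric mirrors [6]. The present construction, in contrast, stays within the family (1) and meets its lower bound.

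Several ingredients are borrowed. Controlling the support of a potential through a band-limited scattering coefficient underlies Shinnar–Le Roux pulses and $b$-modulation [7]. Spectral phases are optimized numerically to weaken Bragg gratings [8], and random phases flatten linear Fourier sums [9]. The Riccati equation has been used to prove analyticity of reflectionless potentials [10]. Our main new step is to prove that a random phase makes the solution of the full nonlinear inverse problem uniformly weak. We then show that such a weak solution is nearly band-limited, so wide beams can draw it.

*Procedure for Constructing a Link Potential. –* Fix a band $I=[k_1,k_F]$ with $k_1>0$, a beam width $\sigma$ and an accuracy exponent $\nu>0$. Let $G$ be the normalized Gaussian of width $\sigma$, and put $K=2k_F$. The large parameter $L$ sets the scales in Table I.

| Scale | Role |
|---|---|
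| $B=L^{1/10000}$ | $B^2$ is the largest allowed value of $1/T$ |
| $\ell=L^{3/4}$ | length of the margins |
| $n=L^{1/14}$ | inverse width of a phase cell |
| $U=L^{-1/70}$ | height of a pedestal |
| $d=\sigma/\sqrt{(\nu+2)\ln L}$ | beam spacing |

Table I. Scales of the construction. The exponents are not optimized.

*i) Fit the inverse profile.* Call a real trigonometric polynomial
$$Q(k)=\sum_{|j|\le D}c_je^{ij\pi k/k_F},\qquad D=\lfloor 2Lk_F/\pi\rfloor,$$
*admissible* if $1\le Q\le B^2$ on $\mathbb R$. The requirement $|1/Q-T_0|\le\varepsilon$ on $I$ reads $(T_0-\varepsilon)Q\le1\le(T_0+\varepsilon)Q$. All these constraints are linear in the $c_j$, so bisection on $\varepsilon$ finds the global optimum. By the Fejér–Riesz theorem, $Q=1+|p|^2$, where $p$ is a sum of $D+1$ exponentials $p_je^{i\lambda_jk}$ with $|\lambda_j|\le L$ and $\sum|p_j|^2\le B^2$.

*ii) Draw a phase.* Let $\chi$ be the unit hat function convolved with a smooth even probability density on $[-1,1]$. It is supported in $[-2,2]$ and satisfies $\sum_jj\chi(y-j)=y$. Take $J=\lceil Kn\rceil+2$ independent numbers $\xi_j$, uniform on $[0,n^6]$. For $k>0$ set
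$$\theta(k)=\sum_{j=1}^J\xi_j\chi(nk-j),\qquad b(k)=\zeta(k)\,p\big(\sqrt{k^2+U}\big)e^{i\theta(k)},\qquad b(-k)=\overline{b(k)} .$$
The smooth cutoff $0\le\zeta\le1$ equals 1 on $[k_1/2,k_F]$ and is supported in $[k_1/4,K]$.

*iii) Invert.* Define
$$t(k)=\exp\left[\frac{i}{2\pi}\int\frac{\ln(1+|b(k')|^2)}{k'-k-i0}\,dk'\right],\qquad r=bt,\qquad F(y)=\frac1{2\pi}\int re^{iky}dk .$$
Solve the Marchenko equation
$$\kappa(x,y)+F(2x+y)+\int_0^\infty F(2x+y+z)\kappa(x,z)\,dz=0\quad(y\ge0), \tag{2}$$
and put $q(x)=-2\partial_x\kappa(x,0)$.

*iv) Deconvolve and sample.* Let $\eta$ be smooth and even, equal to 1 on $[-2,2]$ and to 0 outside $[-3,3]$. Define $u$ by its Fourier transform,
$$\hat u(\omega)=\eta(\omega/\Omega)\,e^{\sigma^2\omega^2/2}\,\hat q(\omega).$$
The constant $\Omega$, fixed in Appendix A, does not depend on $L$. Let $0\le\Pi\le1$ equal 1 for $|x|\le L/2+3\ell$ and vanish for $|x|\ge L/2+4\ell$, with $\Pi^{(j)}=O(\ell^{-j})$. The output is
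$$V(x)=\sum_{|jd|\le L/2+4\ell}A_jG(x-jd),\qquad A_j=d\,\Pi(jd)\,[U+u(jd)] . \tag{3}$$

**Theorem 1.** *Let $L\ge L_0(I,\sigma,\nu)$ and let $Q$ be any admissible polynomial. With probability at least $1-1/L$, the potential (3) satisfies*
$$0\le A_j\le2Ud,\qquad 0\le V\le3U,\qquad \max_{k\in I}|T(k)-1/Q(k)|\le L^{-\nu}.$$
*It consists of $O(L\sqrt{\ln L})$ beams whose centers span at most $L+8L^{3/4}$.*

The proof is in Appendix A. It makes no Born approximation. The potential is low, but it may reflect almost completely.

*Accuracy, Length and Number of Beams. –* Let $T_0:I\to[0,1]$ be continuous. Extend $1/\max(T_0,\varepsilon)$ to a continuous function of period $2k_F$ with values in $[1,1/\varepsilon]$. Its Fejér means converge uniformly and are admissible once $B^2\ge1/\varepsilon$. Theorem 1 therefore shows that **every continuous profile on $I$ is a uniform limit of profiles of repulsive arrays**.

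For Hölder targets, the number of beams is polynomial in $1/\varepsilon$. Since $k_1$ is arbitrary, the integrated cost $\int_0^{k_F}|T-T_0|^2dk$ of Ref. [1] has infimum zero for every measurable target with values in $[0,1]$.

To state the optimal rate, fix an integer $s\ge1$ and numbers $M>0$ and $Q_2>Q_1>1$. Let $\mathcal C$ be the class of targets $T_0=1/Q_0$ with $Q_1\le Q_0\le Q_2$ and $|Q_0^{(s)}|\le M$ on $I$. Define
$$\varepsilon(L)=\frac{\mathcal K_sM}{Q_1^2\,(2L)^{s}},\qquad \mathcal K_s=\frac4\pi\sum_{j\ge0}\frac{(-1)^{j(s+1)}}{(2j+1)^{s+1}},$$
where $\mathcal K_s$ is Favard's constant. We measure the strength of a potential of length $L$ by
$$P_L(V)=\int|V(x)|\,e^{2k_F(|x|-L/2)_+}dx ,$$
which allows for Gaussian tails. Errors below are maximal errors on $I$.

**Theorem 2.**

*(a) As $L\to\infty$, every $T_0\in\mathcal C$ is matched to within $(1+o(1))\,\varepsilon(L)$ by $O(L\sqrt{\ln L})$ repulsive beams of width $\sigma$, centered in $[-L/2,L/2]$, with $P_L(V)=o(L)$.*

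*(b) For any $P$, some $T_0\in\mathcal C$ cannot be matched better than $(1-o(1))\,\varepsilon(L+C_0P)$ by any real potential with $P_L(V)\le P$. Here $C_0=3\pi/(2k_1|I|)$, and $o(1)\to0$ as $L\to\infty$, uniformly in $P$.*

*(c) Consider the potentials (1) with $|A_j|\le A_{\max}$, $0<\sigma_{\min}\le\sigma_j\le\sigma_{\max}$ and $|\mu_j|\le L/2$, where $L\ge2$. If they match every target in $\mathcal C$ to within a small $\varepsilon$, then $N\ge c\,\varepsilon^{-1/s}/\ln(L/\varepsilon)$.*

The proof is in Appendix B. Parts (a) and (b) show that $\varepsilon(L)$ is the exact asymptotic worst-case error for weak potentials, meaning $P=o(L)$. Attractive light and unlimited optical resolution do not improve even its constant. Bounded potentials have $P=O(L)$, so they cannot improve its order. Our arrays use $O(\varepsilon^{-1/s}\sqrt{\ln(1/\varepsilon)})$ beams. By (c), no search over arrays of polynomial length can save more than a factor of order $\ln^{3/2}(1/\varepsilon)$.

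*Band-pass filter profiles. –* The target of Ref. [1] is the Lorentzian $1/T_0=1+(k-k_0)^2/\gamma^2$. Cut off $1/T_0-1$ smoothly outside $I$, truncate its Fourier series at degree $D$, and add 1 plus the maximal truncation error. The result is admissible for large $L$. Theorem 1 then gives an error $O(L^{-\nu})$ on all of $I$, for any $\nu$. In particular, the second resonance of the two-beam design is absent.

Reference [1] also requires $|A_j|\ge A_{\min}$, whereas our amplitudes tend to zero. If both signs are available and $A_{\max}>A_{\min}$, replace each beam by two coincident beams with amplitudes $A_{\min}+A_j$ and $-A_{\min}$. The parameter constraints of Ref. [1] then hold. With repulsive light alone, the minimum amplitude is a real obstruction.

**Theorem 3.** *Given $A_{\min},\sigma_{\max}>0$ and a compact interval $I'\subset(0,\infty)$ of positive length, there is $c>0$ with the following property. Every potential (1) with $N\ge1$, $A_j\ge A_{\min}$ and $\sigma_j\le\sigma_{\max}$ has $\min_{I'}T\le1-c$.*

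The constant does not depend on the number or the positions of the beams. The proof, in Appendix C, is a causality argument in the spirit of the Bode–Fano bound [11].

*Application. –* The polaron spectroscopy proposed in Ref. [1] needs impurities with a sharply defined momentum. A zero-temperature Fermi reservoir emits a flux proportional to $kT(k)$ for $k<k_F$. For the Lorentzian, the tails dominate the spread, and
$$\langle(k-k_0)^2\rangle\simeq\frac{\gamma k_F^2}{2\pi k_0}\qquad(\gamma\to0).$$
A rectangular window of half-width $\gamma$ gives $\gamma^2/3$ instead. Our arrays approach this value, since they approximate the window in the mean. For the parameters of Ref. [1] ($k_0=1$, $k_F=2$, $\gamma=0.03$), the two rms spreads are about $0.14$ and $0.017$.

*Summary. –* Weak repulsive Gaussian beams form a universal momentum filter. It can be designed without a non-convex search, and its length is asymptotically optimal among all weak potentials. A minimum amplitude destroys universality for repulsive light. These results are asymptotic: the threshold $L_0$ supplied by our estimates is far beyond laboratory sizes, and we have not tested the procedure numerically.

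## Appendix A: Proof of Theorem 1

Constants $C,c$ do not depend on $L$, $Q$ or $\xi$, and $L$ is large. "Negligible" means $O(L^{-\mu})$ for every $\mu$.

**1. Scattering data.** The function $r$ is smooth, compactly supported away from 0, and satisfies $|r|<1$ and $r(-k)=\overline{r(k)}$. The function $t$ is analytic and zero-free in the upper half-plane, with $|t|^2=1-|r|^2\ge B^{-2}$ on $\mathbb R$.

By the Faddeev–Marchenko theorem [12], $q$ is a real potential without bound states. Its transmission amplitude is $t$, and its right and left reflection amplitudes are $bt$ and $-\bar bt$. Its Jost solution is
$$f=e^{ikx}\phi,\qquad \phi(x,k)=1+\int_0^\infty\kappa(x,y)e^{iky}dy .$$
The potential is smooth and rapidly decreasing. We use the trace formula [13] and Bessel's inequality for the scattering states:
$$\int q^2dx=\frac8\pi\int_0^\infty k^2\ln|t|^{-2}dk\le C\ln L,\qquad \int_0^\infty\Big|t\int f\bar g\,dx\Big|^2dk\le2\pi\|g\|_2^2 . \tag{A1}$$

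The integral operator in (2) has norm at most $\max|r|\le1-1/(2B^2)$ on $L^2(0,\infty)$. Its $j$th derivative in $x$ has norm at most $(2K)^j$. Differentiating (2) therefore gives $\|\partial_x^j\kappa(x,\cdot)\|_2\le CB^{2j+2}$ for $j\le2$. Hence, for all $x$,
$$\|f(x,\cdot)\|_{L^2(-K,K)}\le CB^2,\qquad\|f_x(x,\cdot)\|_{L^2(-K,K)}\le CB^4,\qquad|q'(x)|\le CB^6 . \tag{A2}$$

Equation (2) can be written as
$$\kappa(x,y)=-\frac1{2\pi}\int rf\,e^{ik(x+y)}dk. \tag{A3}$$
For a second set of data, marked by tildes, this gives
$$\frac1{2\pi}\int rf\tilde f\,dk=-\kappa(x,0)-\int_0^\infty\kappa\tilde\kappa\,dy .$$
Exchange the two sets, subtract and differentiate to obtain
$$q(x)-\tilde q(x)=\frac1\pi\,\partial_x\int(r-\tilde r)f\tilde f\,dk . \tag{A4}$$

**2. The potential is localized.** Let $\check b(y)=\frac1{2\pi}\int be^{iky}dk$ and $|y|\ge L+\ell$. Each term of $p$ contributes an oscillatory integral with phase
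$$\Phi=ky+\lambda_j\sqrt{k^2+U}+\theta .$$
Since $|\theta^{(i)}|\le C_in^{6+i}\le C_iL^{i/2}$, we have $|\Phi'|\ge c|y|^{3/4}$ and $|\Phi^{(i)}|\le C_iL^{i/2}$ for $i\ge2$. Each integration by parts gains a factor $|y|^{-1/4}$. Thus $\check b$ and its derivatives are $O(|y|^{-\mu})$ for every $\mu$.

Because $t$ is analytic and bounded by 1 in the upper half-plane,
$$\|F^{(i)}\|_{L^2(y,\infty)}\le\|\check b^{(i)}\|_{L^2(y,\infty)} .$$
So $F$ and its derivatives have the same decay for $y\ge L+\ell$. Insert this in the $x$-derivative of (2) at $y=0$. Repeat the argument for $q(-x)$, whose right reflection amplitude is $-\bar bt$. We find
$$|q(x)|\le C_\mu|x|^{-\mu}\qquad\text{for }|x|\ge(L+\ell)/2 . \tag{A5}$$

For $|x|\le L$, Eq. (2) also shows that $\kappa$ and $\kappa_x$ have negligible $L^1$ norms on $y\ge4L$. The Cauchy–Schwarz inequality on $y\le4L$ then gives
$$|f|+|f_x|\le CB^4\sqrt L\le L\qquad(|x|\le L,\ -K\le k\le K). \tag{A6}$$

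**3. The potential is weak.** We show that, with probability at least $1-1/L$,
$$\|q\|_\infty\le L^{-1/60}. \tag{A7}$$
Fix $x$ and define
$$Z_x=q(x)^2+\int_x^{x+n}q^2,\qquad \mathcal G_x=\{\xi:Z_x\le n^{-2}\}.$$

*The set $\mathcal G_x$ has probability at least $1/2$.* The shift $\xi_j\to\xi_j+2yj/n$ multiplies $r$ by exactly $e^{2iky}$, so it translates $q$ by $y$. For $0\le y\le n^4$, it changes the law of $\xi$ by at most $\sum_j2yj/n^7\le C/n$ in total variation. Averaging over $y$ and using Markov's inequality and (A1), we obtain
$$\mathbb P(Z_x>n^{-2})\le\frac Cn+\frac{n^2}{n^4}\,\mathbb E\int_{\mathbb R}Z_{x+y}\,dy\le\frac{C\ln L}{n}\le\frac12 .$$

*On $\mathcal G_x$, no cell carries much of the Jost solution.* Let $\tilde\xi\in\mathcal G_x$ and $I_j=\{|k-j/n|\le2/n\}\cap\operatorname{supp}\zeta$. Since $\int_x^{x+n}|\tilde q|\le n^{-1/2}$, Gronwall's inequality gives
$$\tilde f(x+y,k)=\alpha_+e^{iky}+\alpha_-e^{-iky}+O(n^{-1/2})(|\alpha_+|+|\alpha_-|),\qquad0\le y\le n,$$
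where $\alpha_\pm(k)$ match the value and derivative at $y=0$. Put $c_\pm(k)=\int_0^n\tilde f(x+y,k)e^{\mp ijy/n}dy$. For $k\in I_j$,
$$|c_\pm|\ge n\sin(1)\,|\alpha_\pm|-C\sqrt n\,(|\alpha_+|+|\alpha_-|).$$
Thus $|\alpha_+|+|\alpha_-|\le C(|c_+|+|c_-|)/n$. Bessel's inequality gives $\int_0^\infty|c_\pm|^2dk\le2\pi B^2n$. Therefore, at the point $x$,
$$\int_{I_j}\big(|\tilde f|^2+|\tilde f_x|^2\big)dk\le CB^2/n . \tag{A8}$$

*Most $\xi$ are close to $\mathcal G_x$.* For a product measure on $J$ coordinates, the Hamming distance satisfies [14]
$$\mathbb P(\mathcal G)\,\mathbb P\big(\operatorname{dist}(\xi,\mathcal G)\ge v\big)\le e^{-v^2/J}.$$
Take $v=2\sqrt{J\ln L}$. Except with probability $2L^{-4}$, the vector $\xi$ differs from some $\tilde\xi\in\mathcal G_x$ in at most $v$ coordinates. The two vectors give the same $t$, so $r-\tilde r$ is supported on at most $v$ cells and their mirror images. Apply Cauchy–Schwarz in (A4), using (A2) for $f$ and (A8) for $\tilde f$:
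$$|q(x)|\le n^{-1}+CB^4\,(vB^2/n)^{1/2}\le CB^5(\ln L/n)^{1/4}=o(L^{-1/60}).$$

Take a union bound over a grid of mesh $1/L$ in $[-L,L]$. The bound on $q'$ covers the points in between, and (A5) covers $|x|>L$. This proves (A7), which we assume from now on.

**4. The potential is nearly band-limited.** By (A3),
$$\phi(x,k)=1+\frac1{2\pi i}\int\frac{r(k')f(x,k')e^{ik'x}}{k'+k}\,dk',\qquad q=2i\lim_{k\to\infty}k\phi_x .$$
Thus $\phi$ is analytic for $|k|>K$, including infinity. For $|k|\ge2K$ and all real $x$, we have $|\phi|\le CB^2$ and $|\phi_x|\le CB^4$.

For $\operatorname{Im}k>0$, the equation $\phi_{xx}+2ik\phi_x=q\phi$ gives
$$\phi_x=-\int_x^\infty e^{2ik(y-x)}q\phi\,dy .$$
Hence $|\phi_x|\le CB^2L^{-1/60}$ on the arc $|k|=2K$, $\operatorname{Im}k\ge K$. This arc is a third of the circle, so its harmonic measure seen from $|k|\ge4K$ is at least $1/9$. The two-constants theorem yields $|\phi_x|\le CB^4L^{-1/540}$ for $|k|\ge4K$.

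The Wronskian of $f(x,\pm k)$ gives, by analytic continuation,
$$\phi(k)\phi(-k)=1+\frac{\phi(k)\phi_x(-k)-\phi_x(k)\phi(-k)}{2ik}.$$
The right side is $1+o(1)$ for $|k|\ge4K$, so $|1/\phi|\le CB^2$ there. The function $w=\phi_x/\phi$ is therefore analytic in this region, with
$$|w|\le CB^6L^{-1/540}\le L^{-1/1000}.$$

It obeys the closed equation
$$w_x=2i\Big(\lim_{k\to\infty}kw-kw\Big)-w^2 .$$
Regard this as an autonomous holomorphic equation in the Banach algebra of bounded analytic functions on $|k|>4K$ that vanish at infinity. By the maximum principle, its linear part has norm at most $16K$. Starting from any real $x$, the solution therefore continues to complex $x$, with $\|w\|\le1$, over the distance
$$h=c_1\ln L,\qquad c_1=\frac1{1000\,(16K+1)} .$$
Consequently $q=2i\lim kw$ is analytic and bounded by $8K$ in the strip $|\operatorname{Im}x|<h$.

By Bernstein's theorem [15], such a function lies within $Ce^{-h\Omega}$ on $\mathbb R$ of a bounded function with spectrum in $[-\Omega,\Omega]$. The multiplier $\eta(\omega/\Omega)$ preserves the latter function and is bounded on $L^\infty$. Choosing $\Omega=(\nu+6)/c_1$, we obtain
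$$\|G*u-q\|_\infty\le CL^{-\nu-6}. \tag{A9}$$

**5. Sampling.** The function $u$ is the convolution of $q$ with a fixed Schwartz function. Hence $\|u\|_\infty\le CL^{-1/60}\le U$, which proves the bounds on $A_j$ and $V$. By (A5), $(1-\Pi)u$ is negligible in $L^1$.

Put $\rho=\Pi(U+u)$. Poisson summation gives
$$\|V-G*\rho\|_\infty\le\frac1{2\pi}\int|\hat\rho(\omega)|\sum_{j\ne0}e^{-\sigma^2(\omega+2\pi j/d)^2/2}\,d\omega .$$
Here $\|\hat\rho\|_1\le CL^2$. The part with $|\omega|>\pi/d$ is negligible, because $\hat u$ is supported in $[-3\Omega,3\Omega]$ and $\Pi^{(j)}=O(\ell^{-j})$. The remaining part is at most $CL^2e^{-\pi^2\sigma^2/2d^2}\le CL^{-\nu-6}$.

Let $G_\ell$ be $G$ restricted to $[-\ell,\ell]$ and renormalized, and define
$$W=U\,G_\ell*\Pi+q\,\mathbf 1_{|x|\le L/2+2\ell}.$$
All tails outside $[-L,L]$ are negligible, so the preceding bounds and (A9) give
$$\|V-W\|_1\le CL^{-\nu-5}. \tag{A10}$$

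**6. Transmission.** Let $k\in I$ and $k'=\sqrt{k^2-U}$. On $|x|\le L/2+2\ell$ we have $W=U+q$, so $f(x,k')$ is an exact solution there. By (A5), this region transmits with probability $|t(k')|^2=1/Q(k)$, up to a negligible error. By (A6) and the Wronskian, its transfer matrices between any two points are bounded by $CL^2$.

The rest of $W$ consists of two ramps of length $3\ell$, on which $W^{(j)}=O(\ell^{-j})$ and $k^2-W\ge k_1^2/2$. Define the WKB terms
$$z_0=i\sqrt{k^2-W},\qquad z_j=-\frac1{2z_0}\Big(z_{j-1}'+\sum_{0<l<j}z_lz_{j-l}\Big)=O(\ell^{-j}).$$
The function $\exp\int\sum_{j\le\mu}z_j$ and its conjugate are bounded, uniformly independent approximate solutions, with residual $O(\ell^{-\mu-1})$. They are pure plane waves wherever $W$ is constant. By variation of constants and flux conservation, each ramp has bounded transfer matrices and only shifts the phases of flux-normalized waves, up to $O(\ell^{-\mu})$.

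Hence $T_W-1/Q$ is negligible, and all transfer matrices of $W$ are bounded by $CL^2$. The Dyson series in $V-W$, with (A10), changes the total transfer matrix by at most $CL^4\cdot L^{-\nu-5}$. Finally, $T=|a|^{-2}$, where $a$ is a diagonal entry of this matrix in the plane-wave basis and $|a|\ge1$. Therefore $|T-1/Q|\le L^{-\nu}$. ∎

## Appendix B: Proof of Theorem 2

**Part (a).** Continue $Q_0$ past each end of $I$ by its Taylor polynomial of degree $s-1$. The coefficients are bounded uniformly over $\mathcal C$. Multiply $Q_0-Q_1$ by a fixed smooth cutoff that equals 1 near $I$, add $Q_1$ back, and extend with period $2k_F$.

If the cutoff is supported close enough to $I$, the resulting function $\tilde Q$ is at least $(1+Q_1)/2$. Its $s$th derivative is $Q_0^{(s)}\mathbf 1_I$ plus a uniformly smooth function.

Let $E_D$ denote the uniform distance from trigonometric polynomials of degree $D$. The Favard inequality [15] gives
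$$E_D(\tilde Q)\le\mathcal K_s\left[\frac{(D+1)\pi}{k_F}\right]^{-s}E_D(\tilde Q^{(s)})\le\mathcal K_s(2L)^{-s}\,(M+o(1)).$$
The best approximation $Q$ is admissible for large $L$, and $|1/Q-T_0|\le(1+o(1))\varepsilon(L)$ on $I$. Apply this and Theorem 1 with $\nu=s+1$ and with $L-8L^{3/4}$ in place of $L$. The strength is $P_L(V)\le C\sum A_j=O(UL)=o(L)$.

**A growth bound.** The plane-wave amplitudes of a solution evolve with the generator
$$\frac{V(x)}{2ik}\begin{pmatrix}1&e^{-2ikx}\\-e^{2ikx}&-1\end{pmatrix}.$$
If $b_V$ is an off-diagonal entry of the resulting transfer matrix, then $1/T=1+b_V(k)b_V(-k)$.

Order $j$ of the Dyson series for $b_V$ has at most $2^j$ terms. Each contains a factor $e^{\pm2ikX}$, where $X$ is an alternating sum of an odd number of ordered points. Such a sum lies between the extreme points, so $|X|\le L/2+\sum_i(|x_i|-L/2)_+$. Summing the series gives
$$|b_V(k)|\le\exp\big(L|\operatorname{Im}k|+P_L(V)/|k|\big),\qquad|\operatorname{Im}k|\le k_F . \tag{B1}$$
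For real $k$, this holds also for complex $V$, with $\|V\|_1$ in place of $P_L(V)$.

**Part (b).** Fix $0<\delta<1$ and put
$$\lambda=2(1+\delta)(L+C_0P),\qquad \Delta=\mathcal K_sM\lambda^{-s}.$$
Let $\mathcal E_s$ be the $s$th periodic primitive of $\operatorname{sgn}\sin$ with mean zero. It takes its extreme values $\pm\mathcal K_s$ alternately at points $\pi$ apart. For large $L$, the function
$$Q_0=Q_1+\Delta+M\lambda^{-s}\mathcal E_s(\lambda k)$$
defines a target in $\mathcal C$.

Suppose that $|T-T_0|\le(1-\delta)\Delta/Q_1^2$ on $I$. Then $|1/T-Q_0|\le(1-\delta/2)\Delta$ for large $L$. So $H=1/T-Q_1-\Delta$ alternates in sign, with $|H|\ge\delta\Delta/2$, at nodes spaced by $\pi/\lambda$.

Apply Jensen's formula on the disc of radius $a=|I|/3$ about the node nearest the midpoint of $I$. The zeros between the nodes contribute at least
$$2\sum_{1\le j\le a\lambda/\pi}\ln\frac{a\lambda}{\pi j}=\frac{2a\lambda}\pi-O(\ln\lambda).$$
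By (B1), the mean of $\ln|H|$ on the circle, minus its value at the center, is at most
$$\frac{4aL}\pi+\frac{2P}{k_1}+O(\ln\lambda).$$
Hence $\lambda\le2(L+C_0P)+O(\ln\lambda)$, which is false for large $L$. Since $\delta$ is arbitrary, (b) follows.

**Part (c).** Fix $\tau\in(1/Q_2,1/Q_1)$. Using disjoint smooth bumps, choose $S\asymp\varepsilon^{-1/s}$ points $k^{(i)}\in I$ such that $\mathcal C$ contains targets with $T_0(k^{(i)})=\tau\pm2\varepsilon$ for every choice of signs. The $S$ quantities $1/T(k^{(i)})-1/\tau$ must then realize all $2^S$ sign patterns, each with moduli at least $\varepsilon$.

Cover the parameter set by $(CL)^{3N}$ cubes of a fixed small side. On the concentric complex polydisc of twice the size, $\|V\|_1\le CN$. By (B1), the $S$ quantities are analytic and bounded by $e^{CN}$ there. On each cube, Taylor polynomials of degree $D'=C(N+\ln(1/\varepsilon))$ therefore approximate them to within $\varepsilon/2$.

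Warren's theorem [16] states that $S\ge3N$ real polynomials of degree $D'$ in $3N$ variables have at most $(4eD'S/3N)^{3N}$ strict sign patterns. So either $S<3N$ or $2^S\le(CLS^2)^{3N}$. Both alternatives imply (c). ∎

## Appendix C: Proof of Theorem 3

Put $a=A_{\min}/4$, and suppose that $1-T\le\delta^2$ on $I'$ for a small $\delta<a$. Choose the origin so that $\int_{-\infty}^0V=\delta$, and set
$$X=\sigma_{\max}\sqrt{2\ln(2a/\delta)} .$$

We first show that $\int_0^XV\ge a$. If some center satisfies $\mu_j\le X$, that beam alone gives $\int_{-\infty}^XV\ge2a$. Otherwise, $V(x+X)\ge e^{X^2/2\sigma_{\max}^2}V(x)$ for all $x\le0$, which gives the same inequality. Subtracting $\delta$ proves the claim.

Let $r_+$ be the left reflection amplitude of $V\mathbf 1_{x>0}$. The removed part has transfer matrix $1+O(\delta)$, so $|r_+|\le C\delta$ on $I'$. In terms of the Jost solution,
$$r_+=\frac{ik-z}{ik+z},\qquad z=\frac{f'(0)}{f(0)}.$$
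For $\operatorname{Im}k>0$,
$$-z|f(0)|^2=\int_0^\infty\big(|f'|^2+V|f|^2-k^2|f|^2\big)dx .$$
Since $V\ge0$, this gives $\operatorname{Re}(z/ik)\ge0$. Thus $r_+$ is analytic and bounded by 1 in the upper half-plane. If $\omega>0$ is the harmonic measure of $I'$ seen from $k=i$, then
$$|r_+(i)|\le(C\delta)^\omega . \tag{C1}$$

On the other hand, $|r_+(i)|=(Y-1)/(Y+1)$, where
$$Y=\min_{g(0)=1}\int_0^\infty\big(|g'|^2+(V+1)|g|^2\big)dx .$$
This quantity increases with $V$. To bound it from below, replace $V$ by a potential $0\le\tilde V\le V$ supported in $[0,X]$ with integral $a$. For $\tilde V$, the function $y=-f'/f$ at $k=i$ obeys $y'=y^2-1-\tilde V$ and $y(X)=1$. Hence $1\le y\le1+a$, and
$$Y-1\ge y(0)-1=\int_0^X\tilde V(x)\,e^{-\int_0^x(y+1)}dx\ge a\,e^{-(2+a)X}.$$
It follows that $|r_+(i)|\ge c\,e^{-C\sqrt{\ln(1/\delta)}}$. This contradicts (C1) once $\delta$ is below a threshold that depends only on $A_{\min}$, $\sigma_{\max}$ and $I'$. ∎
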